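\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathscr{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\pt}{\partial_{t}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A short proof of the attractor theorem for the quintic\\ wave equation with nonlocal weak damping}
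\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhou, Li, Zhu and Mei showed that the quintic wave equation with non-degenerate nonlocal weak damping in a bounded 3D domain has a global attractor which is compact and finite-dimensional in $(H^{2}\cap H_{0}^{1})\times H_{0}^{1}$. We give a short proof under the same hypotheses. A solution that loses little energy is close to a stationary point in the energy norm. Compactness therefore has to be proved only near the stationary points, where one Gronwall estimate suffices. The same estimate gives the regularity of the attractor. The structure of the attractor and the exponential attractor for strong solutions are recovered as well.
\end{abstract}

\section{Introduction}
Let $\Omega\subset\mathbb{R}^{3}$ be a bounded domain with smooth boundary, let $A=-\Delta$ be the Dirichlet Laplacian, and write $\|\cdot\|$ for the $L^{2}(\Omega)$--norm. The subject of this paper is the problem
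\begin{equation}\label{eq}
\begin{cases}
\pt^{2}u+Au+\J(\|\pt u\|^{2})\pt u+g(u)=h(x),\quad x\in\Omega,\\
u|_{\partial\Omega}=0,\\
u(0)=u^{0},\quad\pt u(0)=u^{1},
\end{cases}
\end{equation}
in the spaces $\E=H_{0}^{1}\times L^{2}$ and $\E^{1}=(H^{2}\cap H_{0}^{1})\times H_{0}^{1}$.

Friction whose coefficient depends on the kinetic energy is known as averaged damping; see Aloui, Ben Hassen and Haraux \cite{aloui}. When $g$ grows faster than a cubic, one works with Shatah--Struwe (S--S) solutions, that is, weak solutions in $L^{4}_{loc}(L^{12})$. Their theory in bounded domains rests on the work of Burq, Lebeau and Planchon \cite{blp} and of Blair, Smith and Sogge \cite{bss}.

For quintic $g$ and constant $\J$, Kalantarov, Savostianov and Zelik \cite{ksz} constructed a global attractor bounded in $\E^{1}$. Yan, Tang and Zhong \cite{ytz} then proved that it is compact and finite-dimensional in $\E^{1}$. Zhou, Li, Zhu and Mei \cite{zlzm} extended both results to \eqref{eq}. Later papers treat quintic sources with stronger damping \cite{ln,scn}, or sub-quintic sources with energy-dependent damping \cite{lln}. The hypotheses of the main theorem of \cite{zlzm} are the following, and they are in force throughout.

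\begin{assumption}\label{ass}
\textbf{(J)} $\J\in\mathcal{C}^{1}[0,\infty)$ is strictly increasing and $J_{0}:=\J(0)>0$.

\textbf{(GH)} $h\in L^{2}(\Omega)$, $g\in\mathcal{C}^{2}(\mathbb{R})$ and $g(0)=0$. With $G(s)=\int_{0}^{s}g$, there are $q\in[3,5]$ and positive constants $C_{g},\kappa_{1},\dots,\kappa_{5}$ such that, for all $s\in\mathbb{R}$,
\begin{gather*}
|g''(s)|\leq C_{g}(1+|s|^{q-2}),\qquad g'(s)\geq-\kappa_{1}+\kappa_{2}|s|^{q-1},\\
g(s)s-4G(s)\geq-\kappa_{3},\qquad G(s)\geq\kappa_{4}|s|^{q+1}-\kappa_{5}.
\end{gather*}
\end{assumption}

Our arguments use these four inequalities only through their consequences
\begin{equation}\label{gcond}
-\kappa_{1}\leq g'(s)\leq C(1+s^{4}),\qquad G(s)\geq-C,\qquad g(s)s\geq-C.
\end{equation}

The main theorem \cite[Theorem 5.9]{zlzm} states that \emph{the semigroup of S--S solutions has a global attractor $\A_{s}$ in $\E$, and $\A_{s}$ is compact and of finite fractal dimension in $\E^{1}$}. A proof has to deal with three issues.
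\begin{enumerate}
\item \emph{Dissipativity.} The growth of $\J$ is arbitrary. In \cite{zlzm} this is handled by a special Gronwall lemma from \cite{zhou}.

\item \emph{Asymptotic compactness.} This is the main difficulty, because for $q=5$ the existence theory gives no bound on the Strichartz norm in terms of the energy. The proofs in \cite{ksz,zlzm} first construct a weak attractor. Following Zelik \cite{zelik}, they show that its trajectories are smooth near $t=-\infty$, by means of an auxiliary parabolic problem, the implicit function theorem and a comparison with Galerkin approximations. A second comparison carries the smoothness forward in time, and Ball's energy method \cite{ball} then gives strong convergence. We know of no other route in the literature for general domains; see also the discussion in \cite{lln}.

\item \emph{Smoothness and finite-dimensionality.} Backward smoothness does not bound the whole attractor in $\E^{1}$. A further decomposition argument is used for this, followed by an abstract theorem on exponential attractors.
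\end{enumerate}

The proof given here uses no weak attractor, auxiliary problem or Galerkin approximation, and it never passes to a weak limit in the nonlocal term. It runs as follows.
\begin{enumerate}[I.]
\item A solution that loses little energy in one unit of time ends up \emph{strongly} close to the compact set $\N$ of stationary points (Lemma \ref{Ldrop}). Dissipativity follows at once.

\item Near any compact set, the difference of two solutions decays exponentially up to a lower-order term (Lemma \ref{Lqs}). Consider solutions that start at times $-t_{n}\to-\infty$. By Step I, a subsequence is close to $\N$ on longer and longer intervals that end at one \emph{fixed} time $-k_{0}$. It therefore converges at time $-k_{0}$, and by continuous dependence at time $0$.

\item Lemma \ref{Lqs}, applied to a solution and its time shift, gives the bounds in $\E^{1}$. A covering argument then bounds the dimension.
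\end{enumerate}

Several ingredients are borrowed. The idea of using finite dissipation to control the remote past is due to Zelik \cite{zelik}. Step I is a property of Palais--Smale type; Burq, Raugel and Schlag \cite{brs} argue in a related way for single trajectories of a damped Klein--Gordon equation. Step II follows the pattern of the compactness theorem for gradient flow lines in Morse theory \cite{schwarz}. Quasi-stability estimates, and their use on time shifts, go back to Chueshov and Lasiecka \cite{cl,chueshov}. The splitting of a solution into a bounded part and a part that is small in $L^{4}(L^{12})$ appears in \cite{ksz,ytz,zlzm}, where it is used after the compact attractor has been found. The new point is that it can be used beforehand, near $\N$, and that this already gives asymptotic compactness.

Apart from textbook facts, we quote two results, both of which are also quoted without proof in \cite{zlzm}. One is the linear Strichartz estimate. The other is the global solvability of \eqref{eq}, which defines the semigroup that the theorem is about.

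Section 2 contains the linear estimates. Steps I, II and III occupy Sections 3, 4 and 5, and the main result is Theorem \ref{Tmain}. Section 6 comments on the hypotheses. The letter $C$ stands for positive constants and $\Q$ for increasing functions; both may change from line to line.

\section{Preliminaries}
We write $L^{p}=L^{p}(\Omega)$, $\HH^{s}=D(A^{s/2})$ with norm $\|A^{s/2}\cdot\|$, and $\E^{s}=\HH^{s+1}\times\HH^{s}$ with the Hilbert product norm. Thus $\E=\E^{0}$. The bracket $\langle\cdot,\cdot\rangle$ is the $L^{2}$--product or the pairing of $\HH^{-1}$ with $\HH^{1}$, $\lambda_{1}$ is the first eigenvalue of $A$, and $\xi_{u}=(u,\pt u)$. The Hausdorff semidistance in a space $Y$ is $\dist_{Y}$. The fractal dimension of a compact set $K\subset Y$ is
\[
\dim_{\mathscr{F}}^{Y}(K)=\limsup_{\epsilon\to0}\frac{\ln N(K,\epsilon)}{\ln(1/\epsilon)},
\]
where $N(K,\epsilon)$ is the least number of sets of diameter at most $2\epsilon$ that cover $K$.

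\subsection{Strichartz estimates}
Let $f\in L^{1}(0,T;L^{2})$. For initial data in $\E$, the equation
\begin{equation}\label{lin}
\pt^{2}w+Aw=f
\end{equation}
has exactly one weak solution with $\xi_{w}\in L^{\infty}(0,T;\E)$. It is given by Duhamel's formula, $\xi_{w}$ is continuous in $\E$, and the multipliers $\pt w$ and $w$ are legitimate. These facts are classical.

\begin{lemma}[\cite{bss}]\label{Lstr}
There is $C=C(\Omega)$ such that, for $T\leq1$, the solutions of \eqref{lin} satisfy
\[
\sup_{[0,T]}\|\xi_{w}\|_{\E}+\|w\|_{L^{4}(0,T;L^{12})}\leq C\big(\|\xi_{w}(0)\|_{\E}+\|f\|_{L^{1}(0,T;L^{2})}\big).
\]
\end{lemma}

The space $L^{12}$ enters through the following consequence of \eqref{gcond}, H\"older's inequality and $\HH^{1}\subset L^{6}$:
\begin{equation}\label{gdiff}
\|g(u)-g(v)\|\leq C\big(1+\|u\|_{L^{12}}^{4}+\|v\|_{L^{12}}^{4}\big)\|u-v\|_{\HH^{1}}.
\end{equation}

\subsection{The damping term}
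Put $\mathcal{D}(p)=\J(\|p\|^{2})p$ for $p\in L^{2}$. This map is Lipschitz on bounded sets. With $a=\J(\|p\|^{2})$ and $b=\J(\|r\|^{2})$, the monotonicity of $\J$ gives
\begin{equation}\label{mono}
\langle\mathcal{D}(p)-\mathcal{D}(r),p-r\rangle
=\frac{a+b}{2}\|p-r\|^{2}+\frac{a-b}{2}\big(\|p\|^{2}-\|r\|^{2}\big)\geq J_{0}\|p-r\|^{2}.
\end{equation}

\begin{lemma}\label{Ldecay}
Let $\xi_{w}\in L^{\infty}(0,T;\E)$ and $\pt^{2}w+Aw+d=f$, where $d,f\in L^{1}(0,T;L^{2})$ and
\[
\langle d,\pt w\rangle\geq J_{0}\|\pt w\|^{2},\qquad\|d\|\leq L\|\pt w\|\qquad\text{for a.e. }t.
\]
Then, with $\alpha>0$ depending only on $J_{0}$, $L$ and $\lambda_{1}$,
\[
\|\xi_{w}(t)\|_{\E}\leq3e^{-2\alpha t}\|\xi_{w}(0)\|_{\E}+3\int_{0}^{t}e^{-2\alpha(t-s)}\|f(s)\|\,ds,\qquad0\leq t\leq T.
\]
\end{lemma}
\begin{proof}
Choose $0<\varepsilon\leq\sqrt{\lambda_{1}}/2$ with $\varepsilon(3+L^{2}/\lambda_{1})\leq2J_{0}$. The function $\Phi=\|\xi_{w}\|_{\E}^{2}+2\varepsilon\langle\pt w,w\rangle$ lies between $\frac12\|\xi_{w}\|_{\E}^{2}$ and $\frac32\|\xi_{w}\|_{\E}^{2}$. Since $2|\langle d,w\rangle|\leq\|w\|_{\HH^{1}}^{2}+L^{2}\lambda_{1}^{-1}\|\pt w\|^{2}$,
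\begin{align*}
\Phi'&=2\langle f-d,\pt w+\varepsilon w\rangle+2\varepsilon\|\pt w\|^{2}-2\varepsilon\|w\|_{\HH^{1}}^{2}\\
&\leq-\varepsilon\|\xi_{w}\|_{\E}^{2}+3\|f\|\,\|\xi_{w}\|_{\E}
\leq-\tfrac{2\varepsilon}{3}\Phi+3\sqrt{2}\,\|f\|\sqrt{\Phi}.
\end{align*}
Integrating the resulting linear inequality for $\sqrt{\Phi}$ gives the claim with $\alpha=\varepsilon/6$.
\end{proof}

\section{Stationary points}
\subsection{Well-posedness}
\begin{definition}
A function $u$ is an \emph{S--S solution} on $[0,T]$ if $\xi_{u}\in L^{\infty}(0,T;\E)$, $u\in L^{4}(0,T;L^{12})$, and \eqref{eq} holds in the sense of distributions. It is \emph{global} if this is so for every $T>0$.
\end{definition}

\begin{theorem}[\cite{zhou}, as quoted in {\cite[Theorem 3.2]{zlzm}}]\label{Twp}
Under Assumption \ref{ass}, each $y\in\E$ is the initial value of exactly one global S--S solution of \eqref{eq}.
\end{theorem}

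For $q=5$ the underlying argument is the non-concentration proof of \cite{blp}; see \cite{ksz,sav} for damped equations. We use only the bare statement above, which asserts no bound and no uniformity in $y$. From now on ``solution'' means S--S solution, and $S(t)\xi_{u}(0):=\xi_{u}(t)$.

By \eqref{gdiff} with $v=0$, a solution has $g(u)\in L^{1}(0,T;L^{2})$. So it solves an equation of the form \eqref{lin}, and $\xi_{u}$ is continuous in $\E$. Also $g(u)\pt u\in L^{1}((0,T)\times\Omega)$, so the chain rule applies to $G(u)$. Hence the energy
\[
\En(y)=\|y\|_{\E}^{2}+2\int_{\Omega}G(u^{0})\,dx-2\langle h,u^{0}\rangle,\qquad y=(u^{0},u^{1}),
\]
satisfies
\begin{equation}\label{energy}
\En(y)-\En(S(t)y)=2\int_{0}^{t}\J(\|\pt u\|^{2})\|\pt u\|^{2}\,ds\geq2J_{0}\int_{0}^{t}\|\pt u\|^{2}\,ds.
\end{equation}
By \eqref{gcond}, $\En$ is continuous, is bounded on bounded sets, and obeys $\En(y)\geq\frac12\|y\|_{\E}^{2}-C$. Thus the sets
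\[
X_{R}=\{y\in\E:\En(y)\leq R\}
\]
are bounded and positively invariant, and each bounded set lies in one of them.

The difference $w=u-v$ of two solutions satisfies
\begin{equation}\label{diff}
\pt^{2}w+Aw+\big[\mathcal{D}(\pt u)-\mathcal{D}(\pt v)\big]=g(v)-g(u).
\end{equation}

\begin{lemma}\label{Lcont}
For each $T>0$, the map $\xi_{u}(0)\mapsto(\xi_{u},u)$ is continuous from $\E$ to $\mathcal{C}([0,T];\E)\times L^{4}(0,T;L^{12})$. In particular, $(t,y)\mapsto S(t)y$ is continuous.
\end{lemma}
\begin{proof}
Fix $u$, and let $v$ be a solution with $\|\xi_{w}(0)\|_{\E}\leq1$, where $w=u-v$. All such solutions stay in one set $X_{R}$. For $s\leq t\leq s+1$ put $Y(t)=\sup_{[s,t]}\|\xi_{w}\|_{\E}+\|w\|_{L^{4}(s,t;L^{12})}$. Apply Lemma \ref{Lstr} to \eqref{diff}, using \eqref{gdiff} and $v=u-w$. This gives
\[
Y(t)\leq C_{1}Y(s)+C_{1}\big(t-s+\|u\|_{L^{4}(s,t;L^{12})}^{4}\big)Y(t)+C_{1}Y(t)^{5},
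\]
with $C_{1}\geq1$ independent of $v$, $s$ and $t$. Divide $[0,T]$ into finitely many intervals, depending only on $u$, on which the coefficient of the middle term is at most $\frac12$. On such an interval, with left endpoint $s$, we have $Y\leq2C_{1}Y(s)+2C_{1}Y^{5}$. As $Y$ is continuous, this forces $Y\leq4C_{1}Y(s)$ once $Y(s)=\|\xi_{w}(s)\|_{\E}$ is small enough. Apply this on the intervals one after another.
\end{proof}

\subsection{Energy loss and dissipativity}
Let $\N=\{y\in\E:S(t)y=y\text{ for all }t\geq0\}$. A point of $\N$ has the form $(\phi,0)$ with $A\phi+g(\phi)=h$. Testing with $\phi$ gives $\|\phi\|_{\HH^{1}}^{2}\leq C+\|h\|\|\phi\|$, so $\N$ is bounded.

\begin{lemma}\label{Ldrop}
The set $\N$ is compact in $\E$. For every $R$ and every open set $U\supset\N$ in $\E$ there is $\varepsilon>0$ such that
\[
y\in X_{R},\quad\En(y)-\En(S(1)y)<\varepsilon\quad\Longrightarrow\quad S(1)y\in U.
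\]
\end{lemma}
\begin{proof}
Let $y_{n}\in X_{R}$ and $\En(y_{n})-\En(S(1)y_{n})\to0$. We show that a subsequence of $S(1)y_{n}$ converges to a point of $\N$. The first assertion follows by taking $y_{n}\in\N$, and the second by contradiction.

Let $u_{n}$ be the solution with data $y_{n}$. By \eqref{energy}, $\pt u_{n}\to0$ in $L^{2}(0,1;L^{2})$. Along a subsequence, $u_{n}(0)$ converges in $L^{2}$ to some $\phi\in\HH^{1}$. Then $w_{n}=u_{n}-\phi$ tends to $0$ in $\mathcal{C}([0,1];L^{2})$ and is bounded in $\HH^{1}$. So $w_{n}(t)\rightharpoonup0$ in $\HH^{1}$ for each $t\in[0,1]$.

Write $F(v)=Av+g(v)-h$, which belongs to $\HH^{-1}$ for $v\in\HH^{1}$, and let $\chi(t)=t(1-t)$. Testing \eqref{eq} with $\chi w_{n}$ gives
\[
\int_{0}^{1}\chi\langle F(u_{n}),w_{n}\rangle\,dt
=\int_{0}^{1}\Big(\chi\|\pt u_{n}\|^{2}+\big\langle\chi'\pt u_{n}-\chi\mathcal{D}(\pt u_{n}),w_{n}\big\rangle\Big)dt\to0.
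\]
Also $\int_{0}^{1}\chi\langle F(\phi),w_{n}\rangle\,dt\to0$, by dominated convergence. Since $g'\geq-\kappa_{1}$,
\[
\int_{0}^{1}\chi\|w_{n}\|_{\HH^{1}}^{2}\,dt
\leq\int_{0}^{1}\chi\Big(\langle F(u_{n})-F(\phi),w_{n}\rangle+\kappa_{1}\|w_{n}\|^{2}\Big)dt\to0.
\]
Hence, along a further subsequence, $S(t)y_{n}\to z:=(\phi,0)$ strongly in $\E$ for a.e. $t\in(0,1)$.

Fix one such time $s$. By Lemma \ref{Lcont}, $S(t)y_{n}\to S(t-s)z$ for every $t\geq s$. Thus $S(t-s)z=z$ for a.e. $t\in(s,1)$, and by continuity for all $t\in[s,1]$. Therefore $z\in\N$ and $S(1)y_{n}\to z$.
\end{proof}

\begin{theorem}\label{Tdiss}
Choose $R_{0}>0$ with $\En<R_{0}$ on $\N$. Then $X_{R_{0}}$ absorbs every bounded subset of $\E$.
\end{theorem}
\begin{proof}
Given $R$, take $\varepsilon$ from Lemma \ref{Ldrop} with $U=\{\En<R_{0}\}$. Suppose that $y\in X_{R}$ and $S(k)y\notin U$ for an integer $k\geq1$. Then none of $S(1)y,\dots,S(k)y$ lies in $U$, so $R_{0}\leq\En(S(k)y)\leq R-k\varepsilon$. Hence $S(t)X_{R}\subset U$ for all $t\geq k>(R-R_{0})/\varepsilon$.
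\end{proof}

\section{Strong attractors}
\begin{definition}
A \emph{global attractor} of $(S(t),\E)$ is a compact set $\A_{s}\subset\E$ such that $S(t)\A_{s}=\A_{s}$ for $t\geq0$, and $\dist_{\E}(S(t)B,\A_{s})\to0$ as $t\to\infty$ for each bounded $B\subset\E$. The semigroup is \emph{asymptotically compact} if $S(t_{n})y_{n}$ has a convergent subsequence whenever $y_{n}$ is bounded and $t_{n}\to\infty$.
\end{definition}

We shall use the textbook criterion \cite{chueshov,temam}: an asymptotically compact semigroup of continuous maps with a bounded absorbing set has a global attractor, and this attractor is the union of the bounded complete trajectories.

\subsection{Quasi-stability near compact sets}
\begin{lemma}\label{Lqs}
Every compact set $K\subset\E$ has a bounded open neighbourhood $U_{K}$, with constants $\alpha,C_{K}>0$, such that the following holds for all $t\geq0$. If two solutions satisfy $\xi_{u}(k),\xi_{v}(k)\in U_{K}$ for all integers $0\leq k\leq t$, then $w=u-v$ obeys
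\begin{equation}\label{qs}
\|\xi_{w}(t)\|_{\E}\leq C_{K}e^{-\alpha t}\|\xi_{w}(0)\|_{\E}+C_{K}\sup_{0\leq s\leq t}\|w(s)\|.
\end{equation}
\end{lemma}
\begin{proof}
Fix $R$ with $\En<R$ on $K$. By \eqref{mono}, Lemma \ref{Ldecay} applies to \eqref{diff} for any two solutions in $X_{R}$, with one exponent $\alpha=\alpha(R)$.

For $M\geq1$ we have $s^{4}\leq8M^{4}+8(|s|-M)_{+}^{4}$. Inserting this in \eqref{gcond} and arguing as for \eqref{gdiff}, we get
\begin{equation}\label{split}
\|g(u)-g(v)\|\leq cM^{4}\|w\|+(m_{u}+m_{v})\|\xi_{w}\|_{\E},\qquad
m_{u}(t):=c\,\big\|(|u(t)|-M)_{+}\big\|_{L^{12}}^{4},
\end{equation}
where $c$ does not depend on $M$. Consider the sets of initial data
\[
V_{M}=\Big\{\xi_{u}(0)\in\E:\ \En(\xi_{u}(0))<R,\quad\int_{0}^{1}m_{u}(t)\,dt<\frac{\alpha}{6}\Big\}.
\]
They are open by Lemma \ref{Lcont}, because $s\mapsto(|s|-M)_{+}$ is Lipschitz. They increase with $M$. They cover $\{\En<R\}$ by dominated convergence, because each solution lies in $L^{4}(0,1;L^{12})$. So one of them contains $K$. Fix this $M$ and put $U_{K}=V_{M}$.

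Let $u,v$ be as in the statement. For $0\leq s\leq t$, the interval $[s,t]$ is covered by at most $t-s+2$ intervals $[k,k+1]$ with integers $0\leq k\leq t$. Hence
\begin{equation}\label{small}
3\int_{s}^{t}(m_{u}+m_{v})\,dr\leq\alpha(t-s+2).
\end{equation}
By Lemma \ref{Ldecay} and \eqref{split}, the function $Z(r)=e^{2\alpha r}\|\xi_{w}(r)\|_{\E}$ satisfies
\[
Z(r)\leq3Z(0)+3cM^{4}\int_{0}^{r}e^{2\alpha s}\|w\|\,ds+3\int_{0}^{r}(m_{u}+m_{v})Z\,ds.
\]
Gronwall's inequality and \eqref{small} now give
\[
\|\xi_{w}(t)\|_{\E}\leq3e^{2\alpha}\Big(e^{-\alpha t}\|\xi_{w}(0)\|_{\E}+cM^{4}\int_{0}^{t}e^{-\alpha(t-s)}\|w(s)\|\,ds\Big),
\]
which implies \eqref{qs}.
\end{proof}

\subsection{Asymptotic compactness}
\begin{lemma}\label{Lac}
The semigroup $(S(t),\E)$ is asymptotically compact.
\end{lemma}
\begin{proof}
Let $y_{n}\in X_{R}$ and $t_{n}\to\infty$, and put $\xi_{u_{n}}(t)=S(t+t_{n})y_{n}$ for $t\geq-t_{n}$. Let $U_{\N}$ be given by Lemma \ref{Lqs} for the compact set $\N$, and let $\varepsilon$ be given by Lemma \ref{Ldrop} for $R$ and $U_{\N}$.

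The functions $u_{n}$ are uniformly bounded in $\HH^{1}$ and uniformly Lipschitz in time with values in $L^{2}$. By the Arzel\`a--Ascoli theorem and a diagonal argument, we may assume that for every integer $k\geq1$
\[
u_{n}\text{ converges in }\mathcal{C}([-k,0];L^{2}),\qquad\En(\xi_{u_{n}}(-k))\to e_{k}\in\mathbb{R}.
\]
Since $e_{1}\leq e_{2}\leq\dots\leq R$, there is $k_{0}$ with $e_{j+1}-e_{j}<\varepsilon$ for all $j\geq k_{0}$.

Fix $k>k_{0}$. For large $n$, Lemma \ref{Ldrop} gives $\xi_{u_{n}}(-j)\in U_{\N}$ for $j=k_{0},\dots,k$. So \eqref{qs} applies on $[-k,-k_{0}]$, and
\[
\limsup_{n,m\to\infty}\|\xi_{u_{n}}(-k_{0})-\xi_{u_{m}}(-k_{0})\|_{\E}\leq C_{\N}\,e^{-\alpha(k-k_{0})}\operatorname{diam}X_{R}.
\]
As $k$ is arbitrary, $\xi_{u_{n}}(-k_{0})$ converges in $\E$. By Lemma \ref{Lcont}, so does $S(t_{n})y_{n}=S(k_{0})\xi_{u_{n}}(-k_{0})$.
\end{proof}

As in \cite{zlzm}, fix a closed absorbing ball of $\E$ and metrize its weak topology. The \emph{weak attractor} $\A_{w}$ is the smallest weakly closed subset that uniformly attracts, in this metric, the trajectories lying in the ball. The \emph{unstable set} $\mathscr{M}^{u}(\N)$ is the union of the complete trajectories that approach $\N$ as $t\to-\infty$.

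\begin{theorem}\label{Tatt}
The semigroup $(S(t),\E)$ has a global attractor $\A_{s}$. It is the union of the bounded complete trajectories, and each of these satisfies $\dist_{\E}(\xi_{u}(t),\N)\to0$ as $t\to\pm\infty$. Moreover, $\A_{s}=\mathscr{M}^{u}(\N)=\A_{w}$.
\end{theorem}
\begin{proof}
The criterion above applies by Lemma \ref{Lcont}, Theorem \ref{Tdiss} and Lemma \ref{Lac}. On a bounded complete trajectory the energy is monotone and bounded, so its loss on $[t-1,t]$ tends to $0$ as $t\to\pm\infty$. By Lemma \ref{Ldrop}, the trajectory approaches $\N$. Conversely, a complete trajectory that approaches $\N$ as $t\to-\infty$ stays in $X_{R_{0}}$, so it is bounded. Finally, $\A_{s}$ is weakly closed and weakly attracting. Being invariant, it lies in every other such set.
\end{proof}

\section{Dynamics of strong solutions}
\subsection{Dissipativity}
We measure the regularity of a point $y\in\E$ by the initial speed of its trajectory,
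\[
\sigma(y)=\limsup_{\tau\downarrow0}\tau^{-1}\|S(\tau)y-y\|_{\E}.
\]

\begin{lemma}\label{Lspeed}
A point $y\in\E$ lies in $\E^{1}$ if and only if $\sigma(y)<\infty$. In that case
\[
\sigma(y)\leq\Q(\|y\|_{\E^{1}}),\qquad\|y\|_{\E^{1}}\leq\Q\big(\|y\|_{\E}+\sigma(y)\big).
\]
\end{lemma}
\begin{proof}
Let $u$ be the solution with data $y=(u^{0},u^{1})$. Suppose that $y\in\E^{1}$. The free wave with data $y$ moves in $\E$ with constant speed $\|y\|_{\E^{1}}$. Moreover, $\|h-\mathcal{D}(\pt u)-g(u^{0})\|\leq\Q(\|y\|_{\E^{1}})$, by \eqref{energy} and $\HH^{2}\subset L^{\infty}$. So Duhamel's formula and \eqref{gdiff} give
\[
\|\xi_{u}(\tau)-y\|_{\E}\leq\tau\Q(\|y\|_{\E^{1}})+C\int_{0}^{\tau}\big(1+\|u^{0}\|_{L^{12}}^{4}+\|u\|_{L^{12}}^{4}\big)\|\xi_{u}-y\|_{\E}\,ds.
\]
The first estimate follows from Gronwall's inequality, whose exponential factor tends to $1$ as $\tau\to0$.

Now suppose that $\sigma(y)<\infty$. By \eqref{eq}, $\xi_{u}$ is continuously differentiable with values in $\E^{-1}$. Its difference quotients at $0$ are bounded in $\E$, so their limit
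\[
\big(u^{1},\ h-Au^{0}-g(u^{0})-\mathcal{D}(u^{1})\big)
\]
lies in $\E$ and has norm at most $\sigma(y)$. Thus $\|u^{1}\|_{\HH^{1}}\leq\sigma(y)$ and
\[
Au^{0}+\tilde g(u^{0})=f,\qquad\|f\|\leq\Q\big(\|y\|_{\E}+\sigma(y)\big),
\]
where $\tilde g(s)=g(s)+\kappa_{1}s$ is nondecreasing and $\tilde g(0)=0$. Test this equation with $\psi_{k}=\tilde g(\max\{-k,\min\{u^{0},k\}\})\in\HH^{1}$. Since $\nabla u^{0}\cdot\nabla\psi_{k}\geq0$ and $\tilde g(u^{0})\psi_{k}\geq\psi_{k}^{2}$, we get $\|\psi_{k}\|\leq\|f\|$. Letting $k\to\infty$ gives $\|\tilde g(u^{0})\|\leq\|f\|$, and hence $\|Au^{0}\|\leq2\|f\|$.
\end{proof}

Let $K\subset\E$ be compact, and suppose that $\xi_{u}(s)=S(s)y\in U_{K}$ for $0\leq s\leq t+1$. For $0<\tau\leq1$ apply \eqref{qs} to $u(\cdot+\tau)$ and $u$. As $U_{K}$ is bounded, $\|u(s+\tau)-u(s)\|\leq C\tau$ for $s\leq t$. Therefore
\begin{equation}\label{shift}
\|S(t+\tau)y-S(t)y\|_{\E}\leq Ce^{-\alpha t}\|S(\tau)y-y\|_{\E}+C\tau,
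\end{equation}
where $C$ and $\alpha$ depend only on $K$. Dividing by $\tau$ and letting $\tau\to0$, we obtain
\begin{equation}\label{speed}
\sigma(S(t)y)\leq Ce^{-\alpha t}\sigma(y)+C.
\end{equation}

\begin{theorem}\label{Tdiss1}
For every bounded $B\subset\E^{1}$, the orbit $\bigcup_{t\geq0}S(t)B$ is bounded in $\E^{1}$. The semigroup $(S(t),\E^{1})$ has a bounded absorbing set.
\end{theorem}
\begin{proof}
We may take $B$ to be a closed ball of $\E^{1}$, which is compact in $\E$. By Lemma \ref{Lspeed}, $\sigma$ is bounded on $B$. Choose $t_{B}$ with $S(t)B\subset U_{\A_{s}}$ for $t\geq t_{B}$. The set $K=\bigcup_{0\leq t\leq t_{B}+1}S(t)B$ is compact in $\E$ by Lemma \ref{Lcont}. For this $K$, \eqref{speed} gives $\sigma(S(t)y)\leq C_{B}$ for $y\in B$ and $t\leq t_{B}$. For $K=\A_{s}$, it then gives
\[
\sigma(S(t_{B}+t)y)\leq Ce^{-\alpha t}C_{B}+C,\qquad y\in B,\ t\geq0,
\]
with $C$ and $\alpha$ independent of $B$. Both assertions follow from Lemma \ref{Lspeed}.
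\end{proof}

\begin{corollary}\label{Creg}
The attractor $\A_{s}$ is a bounded subset of $\E^{1}$.
\end{corollary}
\begin{proof}
Let $z\in\A_{s}$. For each $t$ we can write $z=S(t)y$ with $y\in\A_{s}$. Use \eqref{shift} with $K=\A_{s}$ and let $t\to\infty$. This gives $\|S(\tau)z-z\|_{\E}\leq C\tau$ for $0<\tau\leq1$. So $\sigma(z)\leq C$, and Lemma \ref{Lspeed} applies.
\end{proof}

\subsection{Exponential attractor}
Let $B_{1}$ be a closed absorbing ball of $(S(t),\E^{1})$ that contains $\A_{s}$, and let $\rho$ be its diameter. Put
\[
\B=\{y\in B_{1}:S(t)y\in B_{1}\text{ for all }t\geq0\}.
\]
This set is positively invariant, contains $\A_{s}$, and absorbs the bounded subsets of $\E^{1}$. It is closed in $\E$, hence in $\E^{1}$, because $B_{1}$ is closed in $\E$ and $S(t)$ is continuous there.

\begin{lemma}\label{Lcover}
There are $\alpha,C>0$ such that
\begin{equation}\label{smooth}
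\|S(t)y-S(t)z\|_{\E^{1}}\leq3e^{-2\alpha t}\|y-z\|_{\E^{1}}+Ce^{Ct}\|y-z\|_{\E},\qquad y,z\in\B,\ t\geq0.
\end{equation}
Moreover, there are $T>0$ and $N\in\mathbb{N}$ such that, for every integer $n\geq0$, the set $S(nT)\B$ is a union of at most $N^{n}$ sets of $\E^{1}$--diameter at most $2^{-n}\rho$.
\end{lemma}
\begin{proof}
Let $u,v$ be the solutions with data $y,z$, and let $w=u-v$. Both are uniformly bounded in $\HH^{2}\subset L^{\infty}$, so
\[
\|g(u)-g(v)\|_{\HH^{1}}\leq\|g'(u)\|_{L^{\infty}}\|\nabla w\|+C\|w\|_{L^{3}}\|\nabla v\|_{L^{6}}\leq C\|\xi_{w}\|_{\E}.
\]
In particular, Lemma \ref{Ldecay} for \eqref{diff} and Gronwall's inequality give $\|\xi_{w}(t)\|_{\E}\leq3e^{Ct}\|y-z\|_{\E}$. With $a=\J(\|\pt u\|^{2})$ and $b=\J(\|\pt v\|^{2})$, equation \eqref{diff} reads
\[
\pt^{2}w+Aw+a\,\pt w=f:=(b-a)\pt v+g(v)-g(u).
\]
Here $J_{0}\leq a\leq C$, $|a-b|\leq C\|\pt w\|$ and $\|\pt v\|_{\HH^{1}}\leq C$. Hence $\|f\|_{\HH^{1}}\leq C\|\xi_{w}\|_{\E}$, and Lemma \ref{Ldecay} applied to $A^{1/2}w$ yields \eqref{smooth}.

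Choose $T$ with $3e^{-2\alpha T}\leq\frac14$, and let $\Lambda=Ce^{CT}$ be the second coefficient in \eqref{smooth} at $t=T$. The unit ball of $\E^{1}$ is compact in $\E$, so it is covered by some number $N$ of sets of $\E$--diameter at most $1/(4\Lambda)$. A subset of $\B$ of $\E^{1}$--diameter at most $r$ lies in an $\E^{1}$--ball of radius $r$. It therefore splits into $N$ pieces of $\E$--diameter at most $r/(4\Lambda)$. By \eqref{smooth}, $S(T)$ maps each piece to a set of $\E^{1}$--diameter at most $r/2$. Induction on $n$ completes the proof.
\end{proof}

The next theorem is not needed for the main result. It recovers the periodic exponential attractor of \cite[Theorem 5.8]{zlzm}, by the construction of \cite{emz,cs}.

\begin{theorem}\label{Texp}
There are nonempty compact sets $\A_{exp}(s)\subset\E^{1}$, $s\in\mathbb{R}$, and $\beta>0$ such that:
\begin{enumerate}[(i)]
\item $\A_{exp}(s+T)=\A_{exp}(s)$ for all $s$;
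\item $S(t)\A_{exp}(s)\subset\A_{exp}(t+s)$ for all $s$ and all $t\geq0$;
\item $\sup_{s}\dist_{\E^{1}}(S(t)B,\A_{exp}(s))\leq\Q(\|B\|_{\E^{1}})e^{-\beta t}$ for all bounded $B\subset\E^{1}$ and $t\geq0$;
\item $\sup_{s}\dim_{\mathscr{F}}^{\E^{1}}(\A_{exp}(s))\leq\log_{2}N$.
\end{enumerate}
\end{theorem}
\begin{proof}
All distances and closures are taken in $\E^{1}$. By Lemma \ref{Lcover}, $S(nT)\B$ contains a $2^{-n}\rho$--net $P_{n}$ with at most $N^{n}$ points. Let $\mathcal{M}\subset\B$ be the closure of $\bigcup_{n,k\geq0}S(kT)P_{n}$. In this union, the sets with $n+k\geq m$ lie in $S(mT)\B$, and the others have at most $m^{2}N^{m}$ points in total. So $\mathcal{M}$ is covered by $(m^{2}+1)N^{m}$ sets of diameter at most $2^{-m}\rho$, for every $m$. Thus $\mathcal{M}$ is compact and has dimension at most $\log_{2}N$.

Put $\A_{exp}(s)=S(s)\mathcal{M}$ for $0\leq s<T$ and extend periodically, so that (i) holds. By \eqref{smooth}, the maps $S(s)$, $0\leq s\leq T$, are uniformly Lipschitz on $\B$. This gives compactness and (iv). It also gives $S(T)\mathcal{M}\subset\mathcal{M}$, and hence (ii).

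For (iii) we may take $B$ to be a ball centred at $0$. Let $S(t_{B})B\subset\B$. If $0\leq s<T$ and $t\geq t_{B}+(n+1)T$, then $S(t-s)B\subset S(nT)\B$, so
\[
\dist_{\E^{1}}(S(t)B,S(s)\mathcal{M})\leq C\dist_{\E^{1}}(S(t-s)B,P_{n})\leq C2^{-n}\rho.
\]
For $t\leq t_{B}+T$ the left-hand side is bounded, by Theorem \ref{Tdiss1}. This proves (iii) with $\beta=(\ln2)/T$.
\end{proof}

\subsection{Return to S--S solutions}
\begin{theorem}[Main theorem]\label{Tmain}
Let Assumption \ref{ass} hold. Then the semigroup $(S(t),\E)$ of S--S solutions of \eqref{eq} has a global attractor $\A_{s}=\A_{w}=\mathscr{M}^{u}(\N)$, and:
\begin{enumerate}[(i)]
\item $\A_{s}$ is a compact subset of $\E^{1}$, and $\dim_{\mathscr{F}}^{\E^{1}}(\A_{s})<\infty$;
\item $\dist_{\E}(S(t)B,\A_{s})\to0$ as $t\to\infty$ for every bounded $B\subset\E$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{Tatt} gives everything except (i). By invariance, $\A_{s}=S(nT)\A_{s}\subset S(nT)\B$ for all $n$. By Lemma \ref{Lcover}, $\A_{s}$ is therefore covered by $N^{n}$ sets of $\E^{1}$--diameter at most $2^{-n}\rho$. It is closed in $\E^{1}$, since it is closed in $\E$. Hence it is compact in $\E^{1}$, and $\dim_{\mathscr{F}}^{\E^{1}}(\A_{s})\leq\log_{2}N$.
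\end{proof}

\section{Conclusion}
Uniform Strichartz bounds were needed only near compact sets, where continuous dependence provides them. Once the solutions are known to be global, the proof uses less than Assumption \ref{ass}. It needs $h\in L^{2}$, a function $g\in\mathcal{C}^{2}$ with $g(0)=0$ and \eqref{gcond}, and a nondecreasing $\J$ with $\J(0)>0$ for which $r\mapsto\J(r^{2})$ is locally Lipschitz. The second derivative of $g$ appears only in Lemma \ref{Lcover}.

\begin{example}
Let $\J$ be a positive constant, and let $g$ and $h$ satisfy (GH). Global solvability is then given by \cite{ksz}. So the argument also proves the existence, regularity and finite dimension of the attractor for the linearly damped quintic equation studied in \cite{ksz,ytz}.
\end{example}

\begin{example}
The coefficients $\J(s)=\frac{a+s}{b+s}$ and $\J(s)=\frac{ae^{s}}{1+be^{s}}$ with $0<a<b$, considered in \cite{zlzm}, satisfy (J). So does a rapidly growing coefficient such as $\J(s)=e^{s}$. Theorem \ref{Tmain} applies to all of them.
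\end{example}

\begin{remark}
The condition $\J(0)>0$ is a hypothesis of the main theorem of \cite{zlzm}, and Lemma \ref{Ldecay} depends on it. For degenerate coefficients such as $\J(s)=s^{p}$, that paper obtains an absorbing set and a weak attractor, and leaves the analogue of Theorem \ref{Tmain} open. The degenerate case is not treated here.
\end{remark}

\end{document}
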